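\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{{\bullet}}
\newcommand{\might}{{\triangledown}}
\newcommand{\smight}{{\dot{\triangledown}}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sx}{\mathsf{x}}

\title{Completeness of modal inclusion logic and its variants\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anttila, H\"aggblom and Yang that their natural deduction systems for modal inclusion logic and for two modal logics with might operators are strongly complete. The proof consists of two inductions on formulas and a Lindenbaum argument, and it finds its countermodels in the ordinary canonical model of $\K$. It uses no normal forms or bisimulations, and it obtains compactness as a corollary. It also shows that three rules can be deleted from each system.
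\end{abstract}

\section{Introduction}

In this article, we give a direct completeness proof for modal inclusion logic and two related logics. All three are interpreted in \emph{team semantics}, which goes back to Hodges \cite{hodges} and was brought into modal logic by V\"a\"an\"anen \cite{vaananen}: a formula is evaluated at a set of worlds, called a \emph{team}. \emph{Modal inclusion logic} $\ML(\subseteq)$ adds to basic modal logic a version of Galliani's \emph{inclusion atoms} \cite{galliani}. The logics $\ML(\might)$ and $\ML(\smight)$ add instead the \emph{might operator} of Hella and Stumpf \cite{hellastumpf} and its \emph{singular} variant from \cite{AHY}.

Anttila, H\"aggblom and Yang \cite{AHY}, building on Yang's propositional system \cite{yang}, gave a natural deduction system for each of these logics and proved that $\Gamma\models\phi$ implies $\Gamma\vdash\phi$ for arbitrary sets $\Gamma$. Their proof, the only one we know of, follows the usual strategy in this area (compare \cite{yang,aloni,haggblom}). Team bisimulations and Hintikka formulas provide a normal form. Every formula is shown to be provably equivalent to one in this form, which requires generalized elimination rules for disjunctions. Entailment between normal forms is then analysed by means of disjoint unions of models. Infinite sets of premises are handled by a compactness theorem that rests on \cite{kontinen}.

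We replace all of these steps by two lemmas. Let $T_\Gamma$ be the set of worlds of the canonical model of $\K$ that satisfy the \emph{classical} consequences of $\Gamma$. The first lemma says that the team $T_\Gamma$ satisfies \emph{all} consequences of $\Gamma$. The second says that any formula true in a team is derivable from the team's \emph{diagram}, which records the classical formulas true everywhere in the team and those true somewhere in it. If $\Delta$ is maximal among the sets that do not derive $\phi$, then $\Delta$ derives the diagram of $T_\Delta$. Hence $T_\Delta$ satisfies $\Delta$ but not $\phi$. The only outside result we need is the canonical model theorem for $\K$.

Several ingredients have precedents. Ciardelli \cite{ciardelli14,ciardelli16} uses teams of complete theories as a canonical model for inquisitive modal logics, which, unlike the present logics, are downward closed. The team $T_\Gamma$ is a syntactic counterpart of the maximal subteams used for model checking by Hella, Kuusisto, Meier and Virtema \cite{hkmv}. The diagram lemma is modelled on Kalm\'ar's lemma for propositional logic \cite{kalmar}. L\"uck \cite{luck} applies a Lindenbaum argument to modal team logic. He has Boolean negation available, and he first reduces every formula to a Boolean combination of classical ones. Finally, the rules are all from \cite{AHY}, and most of the short formal derivations below have counterparts there. We prove each one that we use.

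The article is organized as follows. Section~\ref{sec:prelim} recalls the logics and the canonical model. Section~\ref{sec:ax} proves completeness, first for $\ML(\subseteq)$ and then for the might-operator logics. Section~\ref{sec:conclusion} draws some consequences.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
The \emph{classical formulas} over a countable set of propositional symbols $p$ are given by
\[\alpha::=p\mid\bot\mid\neg\alpha\mid\alpha\lor\alpha\mid\alpha\land\alpha\mid\Diamond\alpha\mid\Box\alpha .\]
Each of the three logics contains the classical formulas and is closed under $\lor,\land,\Diamond,\Box$. In addition, $\ML(\subseteq)$ contains the atoms $\sa\subseteq\sB$, where $\sa=\alpha_1\dots\alpha_n$ and $\sB=\beta_1\dots\beta_n$ are sequences of classical formulas; $\ML(\might)$ is closed under $\might$; and $\ML(\smight)$ is closed under $\smight$.
\end{definition}

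The letters $\alpha,\beta,\gamma$ always denote classical formulas, $\Lambda,\Sigma$ sets of classical formulas, and $B$ a finite set of classical formulas. The letters $\phi,\psi,\chi$ and $\Gamma,\Delta$ denote arbitrary formulas and sets of formulas of the logic at hand. We put $\top:=\neg\bot$, $\bigwedge\emptyset:=\top$ and $\bigvee\emptyset:=\bot$.

A \emph{team} of a Kripke model $(W,R,V)$ is a set $T\subseteq W$. We write $R[T]$ for the set of successors of worlds in $T$. A team $S$ is a \emph{successor team} of $T$ if $S\subseteq R[T]$ and every world of $T$ has a successor in $S$. For a single world $w$, the notation $w\models\alpha$ has its usual meaning.

\begin{definition}
Satisfaction in a team is defined by:
\begin{align*}
T\models p&\iff T\subseteq V(p),\\
T\models\bot&\iff T=\emptyset,\\
T\models\neg\alpha&\iff\{w\}\not\models\alpha\text{ for all }w\in T,\\
T\models\phi\land\psi&\iff T\models\phi\text{ and }T\models\psi,\\
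T\models\phi\lor\psi&\iff T=T_1\cup T_2\text{ for some }T_1\models\phi\text{ and }T_2\models\psi,\\
T\models\Diamond\phi&\iff S\models\phi\text{ for some successor team $S$ of $T$},\\
T\models\Box\phi&\iff R[T]\models\phi,\\
T\models\sa\subseteq\sB&\iff\forall w\in T\ \exists v\in T\ \forall i\ (w\models\alpha_i\text{ iff }v\models\beta_i),\\
T\models\might\phi&\iff T=\emptyset\text{, or }S\models\phi\text{ for some nonempty }S\subseteq T,\\
T\models\smight\phi&\iff T=\emptyset\text{, or }\{w\}\models\phi\text{ for some }w\in T.
\end{align*}
We write $\Gamma\models\phi$ if every team, in every model, that satisfies all of $\Gamma$ satisfies $\phi$.
\end{definition}

Routine inductions show that every formula holds in the empty team, that every formula is preserved under unions of teams, and that classical formulas are \emph{flat}: $T\models\alpha$ iff $w\models\alpha$ for all $w\in T$.

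The letter $\sx$ denotes a sequence $x_1\dots x_n$ of the constants $\top$ and $\bot$. Put $\alpha^\top:=\alpha$, $\alpha^\bot:=\neg\alpha$ and $\sa^\sx:=\alpha_1^{x_1}\land\dots\land\alpha_n^{x_n}$. To treat the logics uniformly, we let
\[\E\alpha\quad\text{stand for}\quad\top\subseteq\alpha\ \text{ in }\ML(\subseteq),\qquad\might\alpha\ \text{ in }\ML(\might),\qquad\smight\alpha\ \text{ in }\ML(\smight).\]
We also write $\E B:=\{\E\beta\mid\beta\in B\}$ and $\E\Diamond B:=\{\E\Diamond\beta\mid\beta\in B\}$. The following is immediate from the definitions.

\begin{fact}\label{fact:atoms}
A nonempty team $T$ satisfies $\E\alpha$ iff $\alpha$ is true somewhere in $T$, and satisfies $\sx\subseteq\sa$ iff $\sa^\sx$ is true somewhere in $T$. A team $T$ satisfies $\sa\subseteq\sB$ iff, for each $\sx$ such that $\sa^\sx$ is true somewhere in $T$, also $\sB^\sx$ is true somewhere in $T$.
\end{fact}

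Let $\K$ be the least normal modal logic. The worlds of its \emph{canonical model} are the maximal $\K$-consistent sets of classical formulas. The valuation is $V(p)=\{w\mid p\in w\}$, and $wRv$ holds iff $\Diamond\beta\in w$ for all $\beta\in v$.

\begin{theorem}[See {\cite[Section 4.2]{bdrv}}]\label{thm:K}
Every $\K$-consistent set is included in a world of the canonical model. In this model, $w\models\alpha$ iff $\alpha\in w$, and $wRv$ iff $\{\alpha\mid\Box\alpha\in w\}\subseteq v$.
\end{theorem}

\section{Axiomatizations}\label{sec:ax}

We state the rules as closure conditions. Given a list of rules, $\vdash$ is the least relation that obeys them, contains $\Gamma\vdash\phi$ for $\phi\in\Gamma$, and is closed under weakening and cut. It is \emph{finitary}: if $\Gamma\vdash\phi$, then $\Gamma_0\vdash\phi$ for some finite $\Gamma_0\subseteq\Gamma$.

Each of our rules is a rule of the corresponding natural deduction system of \cite{AHY}, or a special case of one. Completeness of our systems therefore implies completeness of theirs.\footnote{Cut holds in the systems of \cite{AHY} despite their side conditions. Given derivations of $\phi$ from $\Gamma$ and of $\psi$ from $\Gamma,\phi$, infer $\E\bot\lor\phi$ by $\lor$I and apply $\lor_\E$E, which has no side condition. In the case $\E\bot$, the formula $\psi$ follows from $\vdash\neg\bot$ by $\E_\neg$E.}

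\subsection{$\ML(\subseteq)$}\label{sec:inc}

\begin{definition}
The system for $\ML(\subseteq)$ has the rules of Tables~\ref{tab:classical}, \ref{tab:shared} and~\ref{tab:inclusion}.
\end{definition}

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|}\hline
$\neg$I & If $\Lambda,\alpha\vdash\bot$, then $\Lambda\vdash\neg\alpha$.\\
RAA & If $\Lambda,\neg\alpha\vdash\bot$, then $\Lambda\vdash\alpha$.\\
$\neg$E & $\alpha,\neg\alpha\vdash\phi$\\
$\land$I, $\land$E & $\phi_1,\phi_2\vdash\phi_1\land\phi_2$ \quad and \quad $\phi_1\land\phi_2\vdash\phi_i$\\
$\lor$I & $\phi_i\vdash\phi_1\lor\phi_2$\\
$\lor$E & If $\Lambda,\phi\vdash\chi$ and $\Lambda,\psi\vdash\chi$, then $\Lambda,\phi\lor\psi\vdash\chi$.\\
Inter & $\neg\Box\alpha\dashv\vdash\Diamond\neg\alpha$\\
$\Diamond{\lor}$Distr & $\Diamond(\phi\lor\psi)\vdash\Diamond\phi\lor\Diamond\psi$\\
$\Diamond$Mon & If $\phi\vdash\psi$, then $\Diamond\phi\vdash\Diamond\psi$.\\
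$\Box$Mon & If $\phi_1,\dots,\phi_n\vdash\psi$, then $\Box\phi_1,\dots,\Box\phi_n\vdash\Box\psi$ \quad($n\geq0$).\\\hline
\end{tabular}
\caption{Rules for the connectives and modalities. The set $\Lambda$ is classical.}\label{tab:classical}
\end{table}

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|}\hline
$\E_\neg$E & $\neg\alpha,\E\alpha\vdash\phi$\\
$\lor_\E$E & If $\Gamma,\E\alpha\vdash\chi$ and $\Gamma,\psi\vdash\chi$, then $\Gamma,\E\alpha\lor\psi\vdash\chi$.\\
$\E$Distr & $\phi\lor\psi,\ \E B\vdash((\phi\lor\bigvee B)\land\bigwedge\E B)\lor\psi$\\
$\Diamond_\E$Distr & $\Diamond\E\alpha\vdash\E\Diamond\alpha$\\
$\Diamond\Box_\E$Exc & $\E\Diamond\alpha\vdash\Box\E\alpha$\\
$\E_\Diamond$Distr & $\Diamond\phi,\ \E\Diamond B\vdash\Diamond((\phi\lor\bigvee B)\land\bigwedge\E B)$\\\hline
\end{tabular}
\caption{Rules for $\E$, shared by the three systems.}\label{tab:shared}
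\end{table}

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|}\hline
$\subseteq$Id & $\vdash\sa\subseteq\sa$\\
$\subseteq$Rdt & $\sa\subseteq\sB\vdash\neg\sa^\sx\lor(\sx\subseteq\sB)$\\
$\subseteq$Ext & $\bigwedge_\sx(\neg\sa^\sx\lor(\sx\subseteq\sB))\vdash\sa\subseteq\sB$\\
$\subseteq_\neg$E & $\neg\sa^\sx,\ \sx\subseteq\sa\vdash\phi$\\
$\lor_\subseteq$E & If $\Gamma,\sx\subseteq\sa\vdash\chi$ and $\Gamma,\psi\vdash\chi$, then $\Gamma,(\sx\subseteq\sa)\lor\psi\vdash\chi$.\\\hline
\end{tabular}
\caption{Rules for inclusion atoms.}\label{tab:inclusion}
\end{table}

For $\ML(\subseteq)$, the rules of Table~\ref{tab:shared} are the instances for atoms $\top\subseteq\alpha$ of the rules that \cite{AHY} names with $\subseteq$ in place of $\E$. When $B=\emptyset$, the two rules involving $B$ already follow from Table~\ref{tab:classical}.

\begin{theorem}[Soundness]\label{thm:sound}
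If $\Gamma\vdash\phi$, then $\Gamma\models\phi$.
\end{theorem}
\begin{proof}
It suffices to check the rules at a nonempty team $T$. For $\neg$I, RAA and $\lor$E, subteams of $T$ inherit $\Lambda$ by flatness, and for $\lor$E we then use union closure. For $\Diamond{\lor}$Distr, given a successor team $S_1\cup S_2$, let $T_i$ consist of the worlds of $T$ with a successor in $S_i$.

Suppose $T$ is split into a part satisfying $\sx\subseteq\sa$ and a part satisfying $\psi$. If the first part is empty, then $T\models\psi$; otherwise $T\models\sx\subseteq\sa$. This gives $\lor_\subseteq$E and $\lor_\E$E, and with Fact~\ref{fact:atoms} also $\subseteq$Rdt and $\subseteq$Ext.

Next, $T\models\E\Diamond\alpha$ iff $\alpha$ is true somewhere in $R[T]$, and successor teams of $T$ are nonempty subsets of $R[T]$. This gives $\Diamond_\E$Distr and $\Diamond\Box_\E$Exc. For $\E$Distr and $\E_\Diamond$Distr, enlarge the team satisfying $\phi$ by a witness for each $\beta\in B$, taken from $T$ and from $R[T]$, respectively. The other rules are immediate.
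\end{proof}

On classical formulas, the rules for $\neg,\land,\lor$ are those of classical natural deduction. The rule $\Box$Mon yields necessitation and the axiom K, and Inter with $\Diamond$Mon yields $\Diamond\alpha\dashv\vdash\neg\Box\neg\alpha$. So $\vdash$ includes derivability in $\K$. We use this without comment. We do the same with $\bot\vdash\phi$ (from $\neg$E), and with the fact that disjuncts may be permuted or replaced by their consequences (from $\lor$E and $\lor$I).

\begin{lemma}\label{lem:derived}\leavevmode
\begin{enumerate}
\item If $\Gamma,\E\alpha\vdash\phi$ and $\Gamma,\neg\alpha\vdash\phi$, then $\Gamma\vdash\phi$. We call this \emph{splitting on $\alpha$}.
\item If $\alpha\vdash\beta$, then $\E\alpha\vdash\E\beta$.
\item If $\alpha,\phi\vdash\beta$, then $\Box\alpha,\Diamond\phi\vdash\Diamond\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By $\subseteq$Id and $\subseteq$Rdt, $\vdash\E\alpha\lor\neg\alpha$. Apply $\lor_\E$E.

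(ii) Split on $\beta$. In the case $\neg\beta$ we obtain $\neg\alpha$, and $\E_\neg$E applies.

(iii) Splitting on $\neg\alpha$ gives $\phi\vdash\E\neg\alpha\lor\beta$. By $\Diamond$Mon, $\Diamond{\lor}$Distr and $\Diamond_\E$Distr,
\[\Diamond\phi\ \vdash\ \Diamond\E\neg\alpha\lor\Diamond\beta\ \vdash\ \E\Diamond\neg\alpha\lor\Diamond\beta .\]
Since $\Box\alpha\vdash\neg\Diamond\neg\alpha$, the rules $\lor_\E$E and $\E_\neg$E remove the first disjunct.
\end{proof}

We now associate a team with each set of formulas, and a set of formulas with each team.

\begin{definition}
Let $\Gamma^c:=\{\alpha\mid\Gamma\vdash\alpha\}$ and $\Gamma^\Box:=\{\alpha\mid\Gamma\vdash\Box\alpha\}$. The \emph{canonical team} of $\Gamma$ is the team
\[T_\Gamma:=\{w\mid\Gamma^c\subseteq w\}\]
of the canonical model. The \emph{diagram} of a team $T$ of any model is
\[D(T):=\{\alpha\mid T\models\alpha\}\cup\{\E\alpha\mid T\models\E\alpha\}.\]
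\end{definition}

\begin{lemma}\label{lem:canonical}\leavevmode
\begin{enumerate}
\item If no world of $T_\Gamma$ includes $\Sigma$, then $\Gamma\vdash\neg\bigwedge B$ for some finite $B\subseteq\Sigma$.
\item $T_\Gamma\models\alpha$ iff $\Gamma\vdash\alpha$. In particular, $T_\Gamma=\emptyset$ iff $\Gamma\vdash\bot$.
\item $R[T_\Gamma]=\{v\mid\Gamma^\Box\subseteq v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{thm:K}, $\Gamma^c\cup\Sigma$ is $\K$-inconsistent.

(ii) If $\Gamma\vdash\alpha$, then $\alpha$ belongs to every world of $T_\Gamma$. For the converse, apply (i) to $\{\neg\alpha\}$.

(iii) The inclusion from left to right is clear. Suppose $v\notin R[T_\Gamma]$. Then no world of $T_\Gamma$ includes $\{\Diamond\beta\mid\beta\in v\}$, so by (i), $\Gamma\vdash\neg\bigwedge_{\beta\in B}\Diamond\beta$ for some finite $B\subseteq v$. Hence $\neg\bigwedge B$ belongs to $\Gamma^\Box$, but not to $v$.
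\end{proof}

The two main lemmas are the following. We first deduce completeness from them and then prove them.

\begin{lemma}[Truth lemma]\label{lem:truth}
If $\Gamma\vdash\phi$, then $T_\Gamma\models\phi$.
\end{lemma}

\begin{lemma}[Diagram lemma]\label{lem:diagram}
If $T\models\phi$, then $D(T)\vdash\phi$.
\end{lemma}

\begin{theorem}[Completeness]\label{thm:complete}
If $\Gamma\models\phi$, then $\Gamma\vdash\phi$.
\end{theorem}
\begin{proof}
Suppose $\Gamma\nvdash\phi$. As $\vdash$ is finitary, there is a maximal $\Delta\supseteq\Gamma$ with $\Delta\nvdash\phi$. Let $T:=T_\Delta$. By Lemma~\ref{lem:truth}, $T$ satisfies $\Delta$, and hence $\Gamma$. By Lemma~\ref{lem:canonical}(ii), $T$ is nonempty.

We claim that $\Delta$ derives every member of $D(T)$. For classical members this is Lemma~\ref{lem:canonical}(ii). If $T\models\E\alpha$, then $T\not\models\neg\alpha$, so $\neg\alpha\notin\Delta$. By maximality, $\Delta,\neg\alpha\vdash\phi$. Lemma~\ref{lem:derived}(i) then shows that $\Delta,\E\alpha\nvdash\phi$, so $\E\alpha\in\Delta$ by maximality again.

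It follows that $D(T)\nvdash\phi$. By Lemma~\ref{lem:diagram}, $T\not\models\phi$, and so $\Gamma\not\models\phi$.
\end{proof}

In the truth lemma, every subteam or successor team that we need is again a canonical team. It is obtained from a subformula together with \emph{classical} side assumptions, and these are just the side assumptions that the rules permit.

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
We argue by induction on $\phi$, for all $\Gamma$ at once. Let $\Gamma\vdash\phi$ and $T:=T_\Gamma$. For an immediate subformula $\psi$ of $\phi$, put
\[S_\psi:=T_{\Gamma^c\cup\{\psi\}}\qquad\text{and}\qquad U_\psi:=T_{\Gamma^\Box\cup\{\psi\}}.\]
Both teams satisfy $\psi$, by the induction hypothesis. Clearly $S_\psi\subseteq T$, and $U_\psi\subseteq R[T]$ by Lemma~\ref{lem:canonical}(iii).
\begin{itemize}
\item For classical $\phi$, use Lemma~\ref{lem:canonical}(ii). For a conjunction, use $\land$E and the induction hypothesis.

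\item Let $\phi=\sa\subseteq\sB$, and suppose that $\sB^\sx$ is true nowhere in $T$. Then $\Gamma\vdash\neg\sB^\sx$ by Lemma~\ref{lem:canonical}(ii). Also $\Gamma\vdash(\sx\subseteq\sB)\lor\neg\sa^\sx$ by $\subseteq$Rdt, so $\Gamma\vdash\neg\sa^\sx$ by $\lor_\subseteq$E and $\subseteq_\neg$E. Thus $\sa^\sx$ is true nowhere in $T$. By Fact~\ref{fact:atoms}, $T\models\phi$.

\item Let $\phi=\psi_1\lor\psi_2$. We show that $T=S_{\psi_1}\cup S_{\psi_2}$. If a world $w$ lies in neither team, there are $\beta_1,\beta_2\notin w$ with $\Gamma^c,\psi_i\vdash\beta_i$. By $\lor$I and $\lor$E, $\Gamma\vdash\beta_1\lor\beta_2$. Since $\beta_1\lor\beta_2\notin w$, we have $w\notin T$.

\item Let $\phi=\Box\psi$. We show that $R[T]=U_\psi$. If $\Gamma^\Box,\psi\vdash\beta$, then $\Gamma\vdash\Box\beta$ by $\Box$Mon, so $\beta$ is true throughout $R[T]$. Hence $R[T]\subseteq U_\psi$.

\item Let $\phi=\Diamond\psi$. We show that $U_\psi$ is a successor team of $T$. Suppose that $w\in T$ has no successor in $U_\psi$. Then no world of $U_\psi$ includes $\{\beta\mid\Box\beta\in w\}$. This set and $\Gamma^\Box$ are both closed under finite conjunctions. So by Lemma~\ref{lem:canonical}(i), there are $\alpha\in\Gamma^\Box$ and $\Box\beta\in w$ with $\alpha,\psi\vdash\neg\beta$. By Lemma~\ref{lem:derived}(iii), $\Gamma\vdash\Diamond\neg\beta$. Thus $w$ contains both $\Diamond\neg\beta$ and $\Box\beta$, a contradiction.\qedhere
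\end{itemize}
\end{proof}

For the diagram lemma, we put the finitely many premises used in a derivation into a convenient shape. Say that $B$ \emph{covers} $T$ if every world of $T$ satisfies some member of $B$, and every member of $B$ is true somewhere in $T$. Let
\[\theta_B:=\bigvee B\land\bigwedge\E B.\]
These formulas have the shape of the characteristic formulas in \cite{hellastumpf,AHY}, but here $B$ may be any finite set of classical formulas.

\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item If $D(T)\vdash\phi$, then $\theta_B\vdash\phi$ for some $B$ that covers $T$.
\item $\bigvee B\lor\psi,\ \E B\vdash\theta_B\lor\psi$.
\item $\Diamond\bigvee B,\ \E\Diamond B\vdash\Diamond\theta_B$ \ and \ $\Box\bigvee B,\ \E\Diamond B\vdash\Box\theta_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $T=\emptyset$, take $B=\emptyset$; then $\theta_B\vdash\bot$. Otherwise we have $\alpha,\E\beta_1,\dots,\E\beta_n\vdash\phi$, where $\alpha$ is true throughout $T$ and each $\beta_i$ is true somewhere in $T$. The set $B:=\{\alpha,\alpha\land\beta_1,\dots,\alpha\land\beta_n\}$ covers $T$. Moreover $\theta_B\vdash\alpha$, and $\theta_B\vdash\E\beta_i$ by Lemma~\ref{lem:derived}(ii).

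(ii) Apply $\E$Distr with $\phi=\bigvee B$.

(iii) For $\Diamond$, apply $\E_\Diamond$Distr with $\phi=\bigvee B$, and then $\Diamond$Mon. For $\Box$, apply $\Diamond\Box_\E$Exc to each member of $\E\Diamond B$, and then $\Box$Mon.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diagram}]
We argue by induction on $\phi$, for all teams at once. Let $T\models\phi$. If $T=\emptyset$, then $\bot\in D(T)$, so assume $T\neq\emptyset$. By the induction hypothesis and Lemma~\ref{lem:cover}(i), we have:
\begin{equation}\tag{$*$}
\text{if $S$ satisfies an immediate subformula $\psi$ of $\phi$, then $\theta_B\vdash\psi$ for some cover $B$ of $S$.}
\end{equation}
\begin{itemize}
\item If $\phi$ is classical, then $\phi\in D(T)$. For a conjunction, use the induction hypothesis and $\land$I.

\item Let $\phi=\sa\subseteq\sB$. By $\subseteq$Ext, it suffices to derive $\neg\sa^\sx\lor(\sx\subseteq\sB)$ for each $\sx$. If $\neg\sa^\sx\in D(T)$, use $\lor$I. Otherwise $\E\sB^\sx\in D(T)$, by Fact~\ref{fact:atoms}. Now $\vdash(\sx\subseteq\sB)\lor\neg\sB^\sx$ by $\subseteq$Id and $\subseteq$Rdt. Hence $D(T)\vdash\sx\subseteq\sB$ by $\lor_\subseteq$E and $\E_\neg$E, and $\lor$I applies again.

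\item Let $\phi=\psi_1\lor\psi_2$, and let $T=T_1\cup T_2$ with $T_i\models\psi_i$. By $(*)$, take covers $B_i$ of $T_i$ with $\theta_{B_i}\vdash\psi_i$. Then $D(T)$ contains $\bigvee B_1\lor\bigvee B_2$ and includes $\E B_1\cup\E B_2$. Two applications of Lemma~\ref{lem:cover}(ii) give $D(T)\vdash\theta_{B_1}\lor\theta_{B_2}\vdash\phi$.

\item Let $\phi=\Diamond\psi$. By $(*)$, some successor team of $T$ has a cover $B$ with $\theta_B\vdash\psi$. Then $D(T)$ contains $\Diamond\bigvee B$ and includes $\E\Diamond B$. By Lemma~\ref{lem:cover}(iii) and $\Diamond$Mon, $D(T)\vdash\Diamond\theta_B\vdash\phi$.

\item Let $\phi=\Box\psi$. By $(*)$, $R[T]$ has a cover $B$ with $\theta_B\vdash\psi$. Then $D(T)$ contains $\Box\bigvee B$ and includes $\E\Diamond B$. By Lemma~\ref{lem:cover}(iii) and $\Box$Mon, $D(T)\vdash\Box\theta_B\vdash\phi$.\qedhere
\end{itemize}
\end{proof}

\subsection{$\ML(\might)$ and $\ML(\smight)$}\label{sec:might}

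In this subsection $\E$ stands for $\might$ or $\smight$, according to the logic.

\begin{definition}
The systems for $\ML(\might)$ and $\ML(\smight)$ have the rules of Tables~\ref{tab:classical} and~\ref{tab:shared}, together with the rules of Table~\ref{tab:might} that belong to their language.
\end{definition}

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|}\hline
$\E$I & $\alpha\vdash\E\alpha$\\
$\E$Mon & If $\Lambda,\phi\vdash\psi$, then $\Lambda,\E\phi\vdash\E\psi$.\\\hline
$\might$E & $\might\might\phi\vdash\might\phi$\\
$\might$Join & $\might\phi,\might\psi\vdash\might((\phi\lor\psi)\land\might\phi\land\might\psi)$\\\hline
$\smight{\land}$Simpl & $\smight(\smight\phi\land\psi)\vdash\smight(\phi\land\psi)$\\\hline
\end{tabular}
\caption{Rules for the might operators.}\label{tab:might}
\end{table}

In Table~\ref{tab:shared}, only classical formulas occur under $\E$. The version of \cite{AHY} that we follow (arXiv:2312.02285) allows arbitrary formulas there, except in $\E_\neg$E. This does not affect completeness, but for $\smight$ some restriction is needed for soundness.

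\begin{example}
Let $w$ have two successors, exactly one of which satisfies $p$, and let $\phi:=\smight p\land\smight\neg p$. Then $\{w\}$ satisfies $\Diamond\phi$, and hence $\smight\Diamond\phi$. No singleton satisfies $\phi$, so $\smight\phi$ holds only in the empty team. Thus $\{w\}$ satisfies neither $\Box\smight\phi$ nor $\Diamond((\phi\lor\phi)\land\smight\phi)$. The unrestricted forms of $\Diamond\Box_\E$Exc and $\E_\Diamond$Distr are therefore unsound for $\smight$.
\end{example}

\begin{theorem}[Soundness]\label{thm:sound2}
In $\ML(\might)$ and in $\ML(\smight)$, if $\Gamma\vdash\phi$, then $\Gamma\models\phi$.
\end{theorem}
\begin{proof}
Tables~\ref{tab:classical} and~\ref{tab:shared} are checked as before. The rules $\E$I and $\E$Mon follow from flatness, and $\might$E from transitivity of inclusion. For $\might$Join, take the union of the two witnessing subteams. For $\smight{\land}$Simpl, note that a singleton satisfies $\smight\phi$ iff it satisfies $\phi$.
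\end{proof}

Completeness requires three more derivations.

\begin{lemma}\label{lem:might}\leavevmode
\begin{enumerate}
\item If $B\neq\emptyset$, then $\bigwedge B\vdash\theta_B$.
\item In $\ML(\might)$, if $B\neq\emptyset$, then $\E B\vdash\might\theta_B$.
\item In $\ML(\smight)$, if $\psi\vdash\smight\beta$ for all $\beta\in B$, then $\smight\psi\vdash\smight\bigwedge B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use $\lor$I and $\E$I.

(ii) We use induction on $|B|$. For $|B|=1$, apply (i) and $\E$Mon. For the step from $B$ to $B\cup\{\beta\}$, the rule $\might$Join gives
\[\might\theta_B,\ \might\beta\ \vdash\ \might((\theta_B\lor\beta)\land\might\theta_B\land\might\beta).\]
We have $\theta_B\lor\beta\vdash\bigvee B\lor\beta$. For $\gamma\in B$, we have $\might\theta_B\vdash\might\might\gamma\vdash\might\gamma$ by $\E$Mon and $\might$E. So the formula under the outer $\might$ derives $\theta_{B\cup\{\beta\}}$, and $\E$Mon applies.

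(iii) If $\chi\vdash\smight\beta$, then $\smight\chi\vdash\smight(\smight\beta\land\chi)\vdash\smight(\beta\land\chi)$ by $\E$Mon and $\smight{\land}$Simpl. Starting from $\chi=\psi$, add the members of $B$ one at a time in this way. Then drop $\psi$ by $\E$Mon.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete2}
In $\ML(\might)$ and in $\ML(\smight)$, if $\Gamma\models\phi$, then $\Gamma\vdash\phi$.
\end{theorem}
\begin{proof}
Outside the induction cases for inclusion atoms, the proof of Theorem~\ref{thm:complete} and its lemmas used Table~\ref{tab:inclusion} only to obtain $\vdash\E\alpha\lor\neg\alpha$. This now follows from $\vdash\alpha\lor\neg\alpha$ and $\E$I. It remains to add the cases for $\might$ and $\smight$ to the two inductions, whose notation we keep.

\medskip\noindent\emph{Truth lemma.} Let $\Gamma\vdash\phi$. We may assume that $T=T_\Gamma$ is nonempty, so that $\Gamma\nvdash\bot$.
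\begin{itemize}
\item Let $\phi=\might\psi$. The subteam $S_\psi$ of $T$ satisfies $\psi$. If it were empty, then $\Gamma^c,\psi\vdash\bot$. This would give $\Gamma\vdash\might\bot$ by $\E$Mon, and $\Gamma\vdash\bot$ by $\E_\neg$E. So $S_\psi$ is nonempty, and $T\models\phi$.

\item Let $\phi=\smight\psi$, and put $\Sigma:=\{\beta\mid\psi\vdash\smight\beta\}$. For each finite $B\subseteq\Sigma$ we have $\Gamma\vdash\smight\bigwedge B$ by Lemma~\ref{lem:might}(iii), so $\Gamma\nvdash\neg\bigwedge B$ by $\E_\neg$E. By Lemma~\ref{lem:canonical}(i), some $w\in T$ includes $\Sigma$.

The team $T_{w\cup\{\psi\}}$ satisfies $\psi$ by the induction hypothesis, and it is a subset of $\{w\}$ since $w$ is maximal consistent. If it were empty, then $\alpha,\psi\vdash\bot$ for some $\alpha\in w$. Splitting on $\neg\alpha$ would give $\psi\vdash\smight\neg\alpha$, so $\neg\alpha\in\Sigma\subseteq w$, a contradiction. Hence $\{w\}\models\psi$, and $T\models\phi$.
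\end{itemize}

\noindent\emph{Diagram lemma.} Let $T\models\phi$ with $T\neq\emptyset$.
\begin{itemize}
\item Let $\phi=\might\psi$. By $(*)$, some nonempty subteam of $T$ has a cover $B$ with $\theta_B\vdash\psi$. Then $B\neq\emptyset$ and $\E B\subseteq D(T)$. By Lemma~\ref{lem:might}(ii) and $\E$Mon, $D(T)\vdash\might\theta_B\vdash\phi$.

\item Let $\phi=\smight\psi$. By $(*)$, some $\{w\}\subseteq T$ has a cover $B$ with $\theta_B\vdash\psi$. Then $B\neq\emptyset$ and $w\models\bigwedge B$, so $\smight\bigwedge B\in D(T)$. By Lemma~\ref{lem:might}(i) and $\E$Mon, $D(T)\vdash\smight\theta_B\vdash\phi$.\qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks and directions for further research}\label{sec:conclusion}

We have proved strong completeness for the three logics from the canonical model theorem for $\K$ alone. Since $\vdash$ is sound and finitary, compactness follows. Comparing our tables with those of \cite{AHY} also shows which rules were never used.

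\begin{cor}\leavevmode
\begin{enumerate}
\item In each of the three logics, if $\Gamma\models\phi$, then $\Gamma_0\models\phi$ for some finite $\Gamma_0\subseteq\Gamma$.
\item The system of \cite{AHY} for $\ML(\subseteq)$ remains complete without the rules $\subseteq$\textup{Exp}, $\Box\Diamond_\subseteq$\textup{Exc} and $\Box{\lor}_\subseteq$\textup{E}. The systems for $\ML(\might)$ and $\ML(\smight)$ remain complete without $\E{\lor}$\textup{Distr}, $\Box\Diamond_\E$\textup{Exc} and $\Box{\lor}_\E$\textup{E}.
\end{enumerate}
\end{cor}

The argument is not tied to $\K$. Let $L$ be a normal modal logic, and add its theorems to any of the three systems as axioms. Theorem~\ref{thm:K} holds for $L$ as well, so the same proof produces countermodels in the canonical model of $L$. If the frame of that model validates $L$, as it does for T, S4 and S5, the extended system is sound and strongly complete for the frames of $L$.

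We have not determined whether the remaining rules are independent. It would also be of interest to adapt the truth lemma to union-closed logics without the empty team property, such as the bilateral state-based modal logic axiomatized in \cite{aloni}. There a formula need not hold in any subteam of a given team, so the case for disjunction would have to change.

\end{document}
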